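\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\bu}{\mathbf U}
\newcommand{\bk}{\mathbf k}
\newcommand{\lie}{\mathfrak}
\newcommand{\Cb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Cd}{\mathcal D}
\newcommand{\av}{\alpha_i^\vee}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title[Simple integrable modules]{Simple integrable modules over quantised affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 17B67}
\maketitle

\section{Introduction}

\subl{I10}
In this paper we determine all simple integrable modules over a quantised affine algebra of arbitrary type. No condition is imposed on the dimensions of weight spaces.

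A weight module is integrable if the Chevalley generators act on it locally nilpotently. In finite type, the simple modules with that property are finite dimensional. In affine type there are three familiar families: the highest weight modules $V(\Lambda)$, the lowest weight modules $V(-\Lambda)$, and the loop modules, which are built from finite dimensional ones.

\subl{I20}
When the weight spaces are finite dimensional, these three families give everything. This is due to Chari and Pressley for affine Lie algebras (cf.~\cite{C,CP1}) and to Chari and Greenstein in the quantum case (cf.~\cite{CG1}). That trichotomy is the point of departure of Greenstein and Lamprou \cite{GL}, who realised the loop modules of fundamental type by Littelmann paths.

\subl{I30}
The trichotomy fails once the finiteness assumption is dropped. Chari and Pressley \cite{CP2} found that the tensor product of $V(\Lambda)$ with a loop module can be simple. For affine Lie algebras, the question of when this happens was studied by Adamovi\'c \cite{Ad} and answered by Guo and Zhao \cite{GZ}. In the quantum case, Chari and Greenstein \cite{CG2} obtained partial answers. They also proved that the product of $V(\Lambda)$ with a finite dimensional simple module is simple.

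All these results concern modules which are given as tensor products from the outset. We know of no published theorem which says what an arbitrary simple integrable module looks like. Such a module is a quotient of some $V(\Lambda)\otimes V(-\Lambda')$, and canonical bases provide infinite descending filtrations of these products. However, a simple quotient need not kill any term of such a filtration.

\subl{I40}
Let $\wh\bu_q$ be a quantised affine algebra, twisted or untwisted, over a field $\bk\supset\mathbf C(q)$. Let $\bu'_q$ be its subalgebra without the degree operator. All modules are of type~$1$. Our main result is the following

\begin{thm}\label{thm1}
The simple integrable $\bu'_q$-modules are precisely the modules
$$
V(\Lambda)\otimes L\qquad\text{and}\qquad L\otimes V(-\Lambda),
$$
where $\Lambda$ is a dominant weight and $L$ is a finite dimensional simple module. The pair $(\Lambda,L)$ is determined by the module, and the two families overlap only for $\Lambda=0$.
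\end{thm}

In particular, every simple integrable $\bu'_q$-module of level zero is finite dimensional. To state the graded version, let us call a {\em loop module} any infinite dimensional simple $\wh\bu_q$-submodule of the loop space of a finite dimensional $\bu'_q$-module.

\begin{thm}\label{thm2}
The simple integrable $\wh\bu_q$-modules are precisely the following, where $\Lambda$ is a dominant weight and $L$ is a loop module:
\begin{enumerate}
\item $V(\Lambda)$ and $V(-\Lambda)$;
\item $V(\Lambda)\otimes L$, provided that $L=\sum_i F_i^{\av(\Lambda)+1}L$;
\item $L\otimes V(-\Lambda)$, provided that $L=\sum_i E_i^{\av(\Lambda)+1}L$.
\end{enumerate}
\end{thm}

For $\Lambda=0$ the conditions in (ii) and (iii) always hold, and one recovers the loop modules themselves.

\subl{I50}
Let us outline the proof. We restrict an integrable module $S$ to the subalgebra $\bu^-$ generated by the $F_i$. The classical weights which occur in degree $d$ in a cyclic $\bu^-$-submodule have length at most $\sqrt{2kd}+O(1)$ for some integer $k$. We first minimise $k$ and then, up to a small error, the constant term. The second step makes sense because of a gap phenomenon, which we prove using Littelmann paths: if the constant term is too negative, then $k$ can be lowered by one (Proposition~\ref{T40}).

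A submodule chosen in that way is, after a shift of weights, almost symmetric under every simple reflection. It follows that a suitable injective hull of it admits operators $E_i$. This splits a factor $V(-\Lambda')$ off a submodule of $S$ (Proposition~\ref{F20}). The same procedure applied to the $E_i$ splits off a factor $V(\Lambda)$. Finally, the minimality of $k$ prevents a simple module from having both factors.

The argument uses results of Kashiwara--Shimozono \cite{KS} and Kato \cite{Kat} on thick Schubert varieties, and of Beck--Nakajima \cite{BN} on extremal weight modules. For finite dimensional simple modules, the recovery of the $E_i$ from the $F_i$ goes back to Benkart--Terwilliger \cite{BT} and Bowman \cite{Bo}.

\section{Preliminaries and notations}

\subl{P10}
Let $\wh{\lie g}$ be an affine Kac--Moody algebra, with vertices $\wh I=I\cup\{0\}$ numbered as in \cite{Kac}. Let $\lie g$ be the simple Lie algebra attached to $I$. We write $\alpha_i$, $\av$, $\Lambda_i$ and $\delta=\sum a_i\alpha_i$ for the simple roots, the simple co-roots, the fundamental weights and the null root. The degree element $\partial$ satisfies $\partial(\alpha_i)=\delta_{i,0}$ and $\partial(\Lambda_i)=0$. Let $\wh P$ be the lattice of weights which are integral on $\partial$ and on the $\av$. Set $P=\wh P/(\wh P\cap\mathbf Q\delta)$, and let $\wh W$ be the Weyl group.

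The invariant form is normalised so that the level of $\mu$ is $\lev\mu=(\mu,\delta)$. Then $\lev\Lambda_0=1$. Let $\lie e$ be the Euclidean space spanned by the $\alpha_i$, $i\in I$. A real weight can be written uniquely as $\mu=k\Lambda_0+\bar\mu-d\delta$ with $\bar\mu\in\lie e$, and
$$
k=\lev\mu,\qquad(\mu,\mu)=|\bar\mu|^2-2kd.
$$
We call $\bar\mu$ the classical part of $\mu$. The classical parts of elements of $\wh P$ form a lattice $P_0\subset\wh P$. On $\lie e$, the symbol $s_i$ denotes the orthogonal reflection along $\bar\alpha_i$.

\subl{P20}
The algebra $\bu'_q$ has the usual generators $E_i$, $F_i$, $K_i^{\pm1}$, $i\in\wh I$, and the co-product
$$
\Delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes1+K_i\otimes F_i.
$$
The algebra $\wh\bu_q$ is obtained by adjoining $q^{\pm\partial}$. Henceforth $(\bu,X)$ stands for either $(\bu'_q,P)$ or $(\wh\bu_q,\wh P)$. All modules, submodules and homomorphisms are $X$-graded. Let $\bu^+$ and $\bu^-$ be the subalgebras generated by the $E_i$ and by the $F_i$ respectively. Let $\bu_i$ be generated by $E_i$, $F_i$ and the torus.

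A module has level $\kappa$ if all its weights have level $\kappa$. It is {\em bounded} if it has a level and its weights have only finitely many classical parts. A non-zero bounded integrable module has level zero, since its set of weights is $\wh W$-stable.

The Chevalley involution $\omega$ exchanges $E_i$ with $F_i$ and inverts the torus. Twisting by $\omega$ exchanges $V(\Lambda)$ with $V(-\Lambda)$ and reverses the order of tensor factors.

\subl{P30}
Let $\Lambda$ be dominant. Let $\mathsf M$ be the Verma module generated by a lowest weight vector $v$ of weight $-\Lambda$. Its quotient $V(-\Lambda)$ is obtained by killing the vectors $v_i=E_i^{\av(\Lambda)+1}v$. We also write $v$ for the lowest weight vector of $V(-\Lambda)$.

\begin{lem}
Let $N$ be an integrable module.
\begin{enumerate}
\item The action map $\bu^+\otimes(N\otimes v)\to N\otimes\mathsf M$ is bijective. The kernel of $N\otimes\mathsf M\to N\otimes V(-\Lambda)$ is $\sum_i\bu^+(N\otimes v_i)$.
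\item If $A$ and $B$ are integrable $\bu_i$-modules, then every $\bu_i$-homomorphism $A\otimes\bu_iv_i\to B$ is zero.
\item $N\otimes V(-\Lambda)\cong V(-\Lambda)\otimes N^\flat$ for an integrable module $N^\flat$ with the same weights as $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows by induction on the height of the second tensor factor. In (ii) we may take $A$ to be finite dimensional. By adjunction we obtain a map from $\bu_iv_i$ to an integrable module. It vanishes because $F_iv_i=0$ and $\av(\wt v_i)>0$.

Thus $N\otimes V(-\Lambda)$ is the largest integrable quotient of the module induced from the $\bu^-$-module $N\otimes v$. The same holds with the factors in the opposite order. Define $N^\flat$ by multiplying the action of $F_i$ by $q_i^{\av(\Lambda)}$ and that of $E_i$ by the inverse scalar. Then $v\otimes N^\flat\cong N\otimes v$ over $\bu^-$, whence (iii).
\end{proof}

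\subl{P40}
We realise the crystal $B(\Lambda)$ by Lakshmibai--Seshadri paths (cf.~\cite{Li}). Let $\pi_\mu$ be the linear path ending at $\mu$. Suppose that $\Lambda$ has level $k\ge1$. The weight $\eta=\Lambda-(k-1)\Lambda_0$ has level one, so it is conjugate to a dominant weight $\zeta$ of level one. The concatenation $\pi_{(k-1)\Lambda_0}\otimes\pi_\eta$ stays in the dominant chamber. Hence it yields embeddings
\begin{equation}\label{split}
B(\Lambda)\hookrightarrow B((k-1)\Lambda_0)\otimes B(\zeta),\qquad
V(\Lambda)\hookrightarrow V((k-1)\Lambda_0)\otimes V(\zeta).
\end{equation}

\subl{P50}
For $\lambda\in\wh P$ of level zero, let $V(\lambda)$ be the universal module generated by an extremal vector $u_\lambda$ of weight $\lambda$ (cf.~\cite{Ka2}). It has the same universal property over $\bu'_q$. We need two consequences of \cite{BN}.

The first is contained in \cite[Section~4]{BN}. There is a finitely generated commutative algebra $\mathsf A$ of $\bu'_q$-endomorphisms of $V(\lambda)$, graded by multiples of $\delta$, with the following properties. The module $V(\lambda)$ is finitely generated over $\mathsf A$, and the sum of its weight spaces with classical part $\bar\lambda$ is $\mathsf Au_\lambda$. Explicitly, $\mathsf A$ is a ring of partially symmetric Laurent polynomials.

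The second is the following
\begin{lem}
Let $\zeta$, $\zeta'$ be dominant weights of the same level. The submodules of $V(\zeta)\otimes V(-\zeta')$ with bounded quotient contain a descending chain with zero intersection.
\end{lem}
\begin{proof}
By \cite[Section~6]{BN}, the canonical basis of the level zero modified algebra is partitioned into subsets indexed by dominant classical weights. The subsets with index $\ge\lambda$ span the common annihilator of the $V(\lambda')$, $\lambda'\not\ge\lambda$. Hence the subsets with $|\lambda|>r$ span a two-sided ideal $J_r$. It contains the idempotent of every weight $\mu$ with $|\bar\mu|>r$.

Acting on the generator of $V(\zeta)\otimes V(-\zeta')$ maps a subset of the canonical basis bijectively onto a basis and kills the remaining elements (cf.~\cite[Chapter~25]{L}). So the images of the $J_r$ have zero intersection. The submodule generated by the weight spaces with $|\bar\mu|>r$ lies in the image of $J_r$, and these submodules form the required chain.
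\end{proof}

\section{Strings in $\bu^-$-modules}

\subl{S10}
Let $\Cb$ be the category of $X$-graded $\bu^-$-modules on which the $F_i$ act locally nilpotently. Given $M\in\Cb$ and $\nu\in X$, the {\em shift} $M(\nu)$ is the same $\bu^-$-module with $\nu$ added to all weights.

Fix $i\in\wh I$ and $c\in\mathbf Z$. Let $M[i,c]$ be the $\bk[F_i]$-submodule generated by the weight vectors $y$ such that
\begin{equation}\label{gen}
n:=\av(\wt y)+c\ge0,\qquad F_i^{n+1}y=0.
\end{equation}
This is an analogue of the Harder--Narasimhan filtration of a vector bundle on the projective line.

\begin{lem}
\begin{enumerate}
\item The $M[i,c]$ form an increasing exhaustive filtration by $\bu^-$-submodules, which is respected by homomorphisms. Moreover, $(M/M[i,c])[i,c]=0$ and $M(\nu)[i,c]=M[i,c+\av(\nu)]$.
\item $M[i,c-1]=0$ if and only if $F_i^n$ is injective on $M_\mu$ whenever $n=\av(\mu)+c\ge0$.
\item If $M$ lies in an integrable $\bu$-module, then $M[i,-1]=0$ and $M[i,0]$ is $\bu_i$-stable.
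\end{enumerate}
\end{lem}
\begin{proof}
Over $\bk[F_i]$, the module $M$ is a directed union of finite dimensional graded submodules. Each of these is a direct sum of strings $y,F_iy,\dots,F_i^ny$. Call $n-\av(\wt y)$ the {\em defect} of such a string. In a direct sum of strings, the solutions of \eqref{gen} generate exactly the sum of the strings of defect at most $c$. This gives (i), except for the stability under $\bu^-$.

If $y$ satisfies \eqref{gen}, then $\bu^-y$ is, up to a shift, a quotient of
$$
Z_n=\bu^-/\bu^-F_i^{n+1}.
$$
The latter is a highest weight $\bu$-module whose highest weight takes the value $n$ on $\av$. It is integrable over $\bu_i$, so it is a sum of strings of defect zero. Therefore $\bu^-y\subset M[i,c]$.

Part (ii) restates the definition, and (iii) is $\lie{sl}_2$-theory.
\end{proof}

\subl{S20}
Call $M\in\Cb$ {\em $i$-symmetric} if $M[i,-1]=0$ and $M[i,0]=M$.

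\begin{lem}
On an $i$-symmetric module, $F_i$ extends uniquely to an integrable action of $\bu_i$, and $E_i$ commutes with the $F_j$, $j\ne i$. If $M$ is $i$-symmetric for all $i$, these operators make it an integrable $\bu$-module.
\end{lem}
\begin{proof}
In an integrable $\bu_i$-module, a vector of $\av$-weight $n\ge0$ is killed by $E_i$ exactly when it is killed by $F_i^{n+1}$. Hence a graded $F_i$-linear map between integrable $\bu_i$-modules commutes with $E_i$. Now $M$ is a directed union of sums of strings of defect zero, so $E_i$ exists and is unique. The maps $Z_n\to M$ commute with $E_i$ and their images span $M$. Thus $[E_i,F_j]=0$ for $j\ne i$.

It remains to check the Serre relations. The operator $\sum_r(-1)^rE_i^{(r)}E_jE_i^{(1-a_{ij}-r)}$ commutes with $F_i$ by virtue of the other relations. It raises the $\av$-weight by $2-a_{ij}>0$. So it sends a highest vector of $\av$-weight $n$ to a vector of $\av$-weight greater than $n$ which is killed by $F_i^{n+1}$. Such a vector is zero.
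\end{proof}

\subl{S30}
The next construction is Joseph's Demazure functor (cf.~\cite{J}).

\begin{lem}
Let $A\in\Cb$ and suppose that $A[i,-1]=0$. Then $A$ embeds in an $i$-symmetric module $\Cd_iA\in\Cb$ such that $\Cd_iA=\sum_nE_i^nA$.
\end{lem}
\begin{proof}
Let $Z=\bk[E_i]\otimes A$ be the module induced from $A$ to the algebra generated by $\bu^-$ and $\bu_i$. For a finite dimensional $\bk[F_i]$-submodule $A_0\subset A$, the $\bu_i$-module $\bk[E_i]\otimes A_0$ has a largest integrable quotient. The space $A_0$ embeds in that quotient, because a string of non-negative defect is the lower part of a simple $\bu_i$-module. Passing to the direct limit, we see that $Z$ has a largest integrable $\bu_i$-quotient $Z/J$ and that $A$ embeds in it.

We must show that $F_jJ\subset J$ for $j\ne i$. By the Serre relations, $H=\operatorname{ad}(\bu_i)F_j$ is finite dimensional. The action map $H\otimes Z\to Z/J$ is $\bu_i$-linear. By adjunction it gives a map from $Z$ to the tensor product of a dual of $H$ with $Z/J$. The target is integrable, so that map kills $J$. Thus $HJ\subset J$, and we set $\Cd_iA=Z/J$.
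\end{proof}

\subl{S40}
The following lemma will be used both to construct embeddings and to prove simplicity.

\begin{lem}
Let $N$ be an integrable module such that $A[i,0]\ne0$ for every non-zero $\bu^-$-submodule $A\subset N$ and every $i$. Then every non-zero $\bu^-$-submodule $B$ of $N\otimes V(-\Lambda)$ meets $N\otimes v$.
\end{lem}
\begin{proof}
Grade $V(-\Lambda)=\bigoplus_{j\ge0}V_j$ by height. Let $j$ be minimal such that $B$ meets the $\bu^-$-submodule $N\otimes V_{\le j}$, and replace $B$ by the intersection. Suppose that $j>0$.

Choose a basis $\{b_a\}$ of weight vectors in $V_j$. Write the component of $y\in B$ in $N\otimes V_j$ as $\sum_ap_a(y)\otimes b_a$. The maps $p_a:B\to N(\wt b_a)$ are $\bu^-$-linear and have no common kernel. After shrinking $B$, each of them is either zero or injective.

Fix $i$. If $p_a$ is injective, the hypothesis shows that the least $c$ with $B[i,c]\ne0$ is $-\av(\wt b_a)$. Hence $\gamma=\av(\wt b_a)$ is the same for all such $a$. Set $\psi(y)=\sum_ap_a(y)\otimes F_ib_a$. The kernel of $\psi$ is a $\bu^-$-submodule, and we claim that it contains $B[i,-\gamma]$.

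Take $y\in B$ with $n=\av(\wt y)-\gamma\ge0$ and $F_i^{n+1}y=0$. Then each $p_a(y)\in N$ has $\av$-weight $n$ and is killed by $F_i^{n+1}$. Let $y'$ be the component of $y$ in $N\otimes V_{j-1}$ whose second factor has $\av$-weight $\gamma-2$. Its first factor has $\av$-weight $n+2$. The corresponding component of the equation $F_i^{n+1}y=0$ reads
$$
(F_i^{n+1}\otimes1)y'+[n+1]_{q_i}(F_i^n\otimes1)\psi(y)=0.
$$
Applying $F_i\otimes1$ gives $(F_i^{n+2}\otimes1)y'=0$, so $y'=0$. Then $(F_i^n\otimes1)\psi(y)=0$, so $\psi(y)=0$. This proves the claim.

Replace $B$ by $B[i,-\gamma]\ne0$, and repeat the argument for each $i$ in turn. In the end we obtain a non-zero element of $N\otimes V_j$ which is killed by all the $1\otimes F_i$. This contradicts the simplicity of $V(-\Lambda)$.
\end{proof}

\section{Growth of weights}

\subl{G10}
Give $F_i$ the degree $\delta_{i,0}/a_0$, so that a monomial $u\in\bu^-$ has weight $\overline{\wt u}-(\deg u)\delta$. Let $M\in\Cb$ be generated by finitely many weight vectors $y_1,\dots,y_r$. Set
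$$
\Sigma(M)=\{(\overline{\wt uy_s},\deg u)\,:\,u\text{ is a monomial in the }F_i,\ uy_s\ne0\}.
$$
Suppose that $M'\subset M$ is a finitely generated submodule and $(x,d)\in\Sigma(M')$. Then $(x,d')\in\Sigma(M)$ for some $d'=d+O(1)$. Hence the following notions do not depend on the choice of generators.

\begin{defn}
Let $M\in\Cb$ and let $k\ge0$ be an integer. We say that $M$ has {\em order} $\le k$ if, for every finitely generated submodule $M'$,
$$
|x|\le\sqrt{2kd}+O(1)\qquad\text{on }\Sigma(M').
$$
Suppose that $k\ge1$ is fixed and that $g$ is a Lipschitz function on $\lie e$. We write $M\prec g$ if, for every finitely generated submodule $M'$,
$$
|x|^2-2kd\le g(x)+O(1)\qquad\text{on }\Sigma(M').
$$
The constants may depend on $M'$. We say that $M$ has {\em radius} $\le R$ if $M\prec R|x|+2(\chi,x)$ for some $\chi\in\lie e$. Here $R$ may be negative. Let $\Cc(k,R)$ be the class of modules $M$ of level $k$ with $M\prec R|x|$.

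For $k=0$, we say that $M$ has {\em radius} $\le R$ if the classical parts of its weights lie in a closed ball of radius $R$. Let $\Cc(0,R)$ be the class of modules of level zero for which the ball can be centred at the origin.
\end{defn}

If $M\prec g$, then $M(\nu)\prec g+2(\bar\nu,x)$. Bounds on the order and on the radius pass to subquotients and to shifts. The class $\Cc(k,R)$ is closed under subquotients and direct sums, and its members have order $\le k$. A finitely generated module of order $\le k$ has radius $\le R$ for some $R$.

\begin{lem}
\begin{enumerate}
\item Bounded modules and the $V(-\Lambda)$ have order $\le0$, and $V(\Lambda)$ has order $\le\lev\Lambda$.
\item If two $\bu$-modules have orders $\le k_1$ and $\le k_2$, then their tensor product has order $\le k_1+k_2$.
\item Let $v_\Lambda\in V(\Lambda)$ be the highest weight vector and let $y\ne0$ be a weight vector of an integrable module. If $\bu^-(v_\Lambda\otimes y)$ has order $\le k$, then $\lev\Lambda\le k$.
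\end{enumerate}
\end{lem}
\begin{proof}
The weights of $V(\Lambda)$ satisfy $(\mu,\mu)\le(\Lambda,\Lambda)$, which gives (i). Part (ii) follows from $\sqrt{k_1d_1}+\sqrt{k_2d_2}\le\sqrt{(k_1+k_2)(d_1+d_2)}$. For (iii), observe that $uv_\Lambda\otimes y$ is a component of $u(v_\Lambda\otimes y)$. It remains to take monomials $u$ which produce the extremal vectors of $V(\Lambda)$.
\end{proof}

\subl{G20}
Fix $k\ge1$. The quantity $|x|^2-2kd$ is the norm $(\xi,\xi)$ of the weight
$$
\xi=\xi(x,d)=k\Lambda_0+x-d\delta.
$$
Let $\sigma$ be a seminorm on $\lie e$. Let $M\in\Cb$ have level $\kappa$, and suppose that
$$
M\prec g,\qquad g(x)=R|x|-\sigma(x)+2(\chi,x).
$$
Given $i\in\wh I$ and $c\in\mathbf Z$, set
\begin{gather*}
t=c+\av(\chi+(\kappa-k)\Lambda_0),\\
g^*(x)=R|x|-\sigma(s_ix)+2(\chi,x)-2t(x,\bar\alpha_i).
\end{gather*}

\begin{lem}
\begin{enumerate}
\item If $M[i,c-1]=0$, then $M\prec g^*$ on the half-space $(x,\bar\alpha_i)\ge0$.
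\item If $M[i,c]=M$, then $M\prec g^*$ on the half-space $(x,\bar\alpha_i)\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $M$ is finitely generated. In case (ii) we may also assume that the generators satisfy \eqref{gen}. Let $(x,d)\in\Sigma(M)$ come from $uy\ne0$. Put $\xi=\xi(x,d)$ and $n=\av(\wt uy)+c$.

Suppose that $n\ge0$ in case (i), or that $n\le0$ in case (ii). Then $\xi-n\alpha_i$ also corresponds to a point of $\Sigma(M)$. In case (i) this holds because $F_i^nuy\ne0$. In case (ii), $\bu^-y$ is a quotient of one of the $\bu_i$-integrable modules introduced in \ref{S10}. In that module the class of $u$ has $\av$-weight $n$, so it lies in the image of $F_i^{-n}$.

Set $\gamma=n-\av(\xi)=c+(\kappa-k)\delta_{i,0}$. Then
$$
(\xi-n\alpha_i,\xi-n\alpha_i)=(\xi,\xi)+n\gamma|\bar\alpha_i|^2=(\xi,\xi)+2\gamma(x,\bar\alpha_i)+O(1).
$$
The classical part of $\xi-n\alpha_i$ is $s_ix+O(1)$. Therefore
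$$
(\xi,\xi)\le g(s_ix)-2\gamma(x,\bar\alpha_i)+O(1)=g^*(x)+O(1).
$$
At the remaining points of the half-space, $(x,\bar\alpha_i)$ is bounded, and so is $g-g^*$.
\end{proof}

\subl{G30}
Lemma~\ref{G20} improves a bound in some directions only. After passing to a finite filtration, the improvement spreads to all directions.

\begin{lem}
Fix $k\ge1$. For every non-zero seminorm $\sigma$ there is $\epsilon(\sigma)>0$ with the following property. If $M\in\Cb$ has a level and $M\prec R|x|-\sigma(x)+2(\chi,x)$ for some $R$ and $\chi$, then $M$ has a finite filtration whose factors have radius $\le R-\epsilon(\sigma)$.
\end{lem}
\begin{proof}
We use induction on the dimension of $Z=\ker\sigma$. The case $Z=0$ is clear.

Suppose that $Z\ne0$. The Weyl group of $\lie g$ acts irreducibly on $\lie e$, so there is $i\in I$ with $s_iZ\ne Z$. In particular, $\alpha_i$ is not orthogonal to $Z$. After multiplying $\sigma$ by a small positive constant, we have
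$$
|\sigma(s_ix)-\sigma(x)|\le\tfrac12|(x,\alpha_i)|.
$$
Choose $c$ such that the number $t$ of \ref{G20} satisfies $|t|\le\frac12$. Consider the filtration $M[i,c-1]\subset M[i,c]\subset M$.

Apply Lemma~\ref{G20}(i) to the top factor, with $c+1$ in place of $c$. Apply Lemma~\ref{G20}(ii) to the bottom factor, with $c-1$ in place of $c$. These two factors are then bounded by
$$
g(x)-\tfrac14|(x,\alpha_i)|\mp\tfrac14(x,\alpha_i)
$$
respectively. Both parts of that lemma apply to the middle factor, which is therefore $\prec\frac12(g+g^*)$.

Thus each factor satisfies the hypothesis with the same $R$, with a new $\chi$, and with one of the seminorms $\sigma+\frac14|(\,\cdot\,,\alpha_i)|$ and $\frac12(\sigma+\sigma\circ s_i)$. These depend only on $\sigma$, and their kernels are smaller than $Z$.
\end{proof}

\subl{G40}
The classes $\Cc(k,R)$ are preserved by the construction of \ref{S30}.

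\begin{lem}
If $A\in\Cc(k,R)$ and $A[i,-1]=0$, then $\Cd_iA\in\Cc(k,R)$.
\end{lem}
\begin{proof}
Let $a\in A$ be a weight vector with $E_i^na\ne0$, and let $m$ be maximal with $F_i^ma\ne0$. By $\lie{sl}_2$-theory, the weight of $E_i^na$ lies on the segment joining $\wt F_i^ma$ to its reflection. For $k=0$ this proves the lemma.

Let $k\ge1$. It suffices to consider a submodule generated by finitely many vectors $E_i^ry$ with $y\in A$. Let $A'\subset A$ be generated by these $y$. Suppose that $uE_i^ry\ne0$ gives the point $(x,d)$. Moving $E_i^r$ to the left, we find a non-zero vector $E_i^nu'y$, where $u'$ is a monomial of weight $\wt u+(r-n)\alpha_i$. Apply the first paragraph to $a=u'y$. We obtain $(x',d')\in\Sigma(A')$ such that, with $\xi'=\xi(x',d')$ and $l=-\av(\xi')$,
$$
\xi(x,d)=\xi'+j\alpha_i+O(1)\delta,\qquad0\le j\le l.
$$
Put $p=\min(j,l-j)$. Then
$$
|x|^2-2kd\le(\xi',\xi')-|\bar\alpha_i|^2p^2+O(1),\qquad
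\big||x|-|x'|\big|\le|\bar\alpha_i|p+O(1).
$$
Now $(\xi',\xi')\le R|x'|+O(1)$, and $|R||\bar\alpha_i|p-|\bar\alpha_i|^2p^2$ is bounded above. Hence $|x|^2-2kd\le R|x|+O(1)$.
\end{proof}

\section{Thick Demazure modules and a gap in the growth}

In this section we prove that a module of very negative radius has smaller order. In \ref{T10}--\ref{T30} we work with the Lie algebra $\wh{\lie g}$ itself, and $\lie n^-$ is its negative part. We argue over $\mathbf C$; the statements persist under extension of scalars.

\subl{T10}
Let $\Lambda$ be dominant of positive level and let $\xi=w\Lambda$. The {\em thick Demazure module} $V^\xi\subset V(\Lambda)$ is the $\lie n^-$-submodule generated by an extremal vector $v_\xi$. It contains $v_{w'\Lambda}$ for all $w'\ge w$ in the Bruhat order. All but finitely many $w'\in\wh W$ satisfy $w'\ge w$, because proper parabolic subgroups of $\wh W$ are finite. Thus $V^\xi$ contains all but finitely many extremal weight spaces.

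Let $\wh N^-$ be the pro-unipotent group of $\lie n^-$. Let $\mathbb X^w$ be the closure of the orbit $\mathbb O^w=\wh N^-x_w$ in the thick flag manifold. Locally, $\mathbb X^w$ is the product of an infinite dimensional affine space with a normal variety (cf.~\cite{KS}). By \cite[Theorem~C]{Kat}, the space $\Gamma(\mathbb X^w,\mathcal O(\Lambda))$ is the restricted dual of $V^\xi$. The next lemma is the thick version of the presentation of Demazure modules due to Joseph and Polo (cf.~\cite{J,Po}).

\begin{lem}
The annihilator of $v_\xi$ in $U(\lie n^-)$ is the left ideal generated by the elements $f_\beta^{n_\beta+1}$. Here $\beta$ runs over the positive real roots, $f_\beta$ is a root vector of weight $-\beta$, and $n_\beta=\max(0,\beta^\vee(\xi))$.
\end{lem}
\begin{proof}
These elements kill $v_\xi$. Conversely, identify $\mathbf C[\wh N^-]$ with the restricted dual of $U(\lie n^-)$, and let $s$ vanish on the ideal in question. Then $s(n\exp\tau f_\beta)$ has degree at most $n_\beta$ in $\tau$, for all $n\in\wh N^-$.

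The stabiliser of $x_w$ is generated by the root subgroups with $w^{-1}\beta<0$, and $n_\beta=0$ for these roots. So $nv_\xi\mapsto s(n)$ defines a section of $\mathcal O(\Lambda)$ on $\mathbb O^w$.

The boundary divisors of $\mathbb X^w$ are the $\mathbb X^{w'}$, where $w'=s_\beta w$ covers $w$. Suppose that the section has a pole along $\mathbb X^{w'}$. Then, for general $n$, its restriction to the curve $\tau\mapsto n\exp(\tau f_\beta)x_w$ has a pole at the limit point $nx_{w'}$. Since $\exp(\tau f_\beta)v_\xi$ has degree $n_\beta$ in $\tau$, this contradicts the degree bound.

By normality, the section extends to $\mathbb X^w$. Hence $s$ belongs to the restricted dual of $V^\xi$.
\end{proof}

\subl{T20}
We first examine the quotient $V(\Lambda)/V^\xi$ in level one.

\begin{lem}
Let $\zeta$ be dominant of level one and let $\xi\in\wh W\zeta$. Then $V(\zeta)/V^\xi$ is bounded.
\end{lem}
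\begin{proof}
Suppose first that $\wh{\lie g}$ is of type $A^{(1)}$, $D^{(1)}$, $E^{(1)}$ or is twisted. By \cite[12.6, 12.13]{Kac}, the sum of the weight spaces with a given classical part is generated by an extremal vector under the negative imaginary root spaces. So $V^\xi$ contains all but finitely many of these sums.

Now let $\wh{\lie g}$ be any untwisted algebra, with loop variable $t$, and let $\theta$ be the highest root of $\lie g$. After shrinking $V^\xi$, we may assume that $\bar\xi$ is dominant. Then $V^\xi$ is stable under $\lie g[t^{-1}]$. Let $Y$ be the top $\lie g$-component of $V(\zeta)$, with lowest weight vector $y_0$.

The subalgebra $\wh{\lie{sl}}_2$ attached to $\theta$ acts with level one. Let $T$ be a lift of the translation by $\theta$ to the group of this subalgebra. Conjugation by $T^n$, $n\ge0$, maps the positive root vectors of $\lie g$ into $\lie g[t^{-1}]$. Hence
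$$
T^nY\subset U(\lie g[t^{-1}])T^ny_0\subset V^\xi
$$
for large $n$. Fix such an $n$ and put $\lie m=t^{-1}\mathbf C[t^{-1}]$. The description of level one modules in the first paragraph, applied to $\wh{\lie{sl}}_2$, gives
$$
(e_\theta\otimes\lie m)^nY\subset U(\theta^\vee\otimes\lie m)T^nY\subset V^\xi.
$$
By $\lie g$-stability, the same inclusion holds for every conjugate of $e_\theta$. These conjugates contain a basis of $\lie g$.

The PBW-graded module of $V(\zeta)/V^\xi$ is a quotient of $S(\lie g\otimes\lie m)\otimes Y$. By the above, it vanishes in degrees $\ge n\dim\lie g$. Hence it is bounded.
\end{proof}

\subl{T30}
For $\pi\in B(\Lambda)$, let $\phi(\pi)\in\wh W\Lambda$ be the direction of the last segment of $\pi$. The character of $V^\xi$ is the sum of the $e^{\wt\pi}$ over the paths with $\phi(\pi)\ge\xi$ in the Bruhat order (cf.~\cite[Section~4]{Ka1} and \cite[Section~6]{AKT}).

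\begin{lem}
Let $\Lambda$ have level $k\ge1$ and let $\xi\in\wh W\Lambda$. Every weight of $V(\Lambda)/V^\xi$ is a sum $\mu'+\mu''$, where $\mu'$ is a weight of $V((k-1)\Lambda_0)$ and $\mu''$ is a weight of the module $V(\zeta)$ of \eqref{split}. Moreover, $|\overline{\mu''}|$ is bounded by a constant depending only on $\xi$.
\end{lem}
\begin{proof}
For a weight $\mu$ of positive level, set $\tau_i\mu=s_i\mu$ if $\av(\mu)>0$, and $\tau_i\mu=\mu$ otherwise. The $\tau_i$ define an action of the $0$-Hecke monoid $\{\tau_w:w\in\wh W\}$, and $\tau_w\Lambda=w\Lambda$. The definition of the root operators gives, whenever $f_i\pi\ne0$,
$$
\phi(f_i\pi)=\begin{cases}\tau_i\phi(\pi),&\varphi_i(\pi)=1,\\ \phi(\pi),&\varphi_i(\pi)>1.\end{cases}
$$

Let $\pi=f_{i_r}\cdots f_{i_1}\pi_\Lambda$ satisfy $\phi(\pi)\not\ge\xi$. Mark the steps at which the operator $f_i$ is applied to a path with $\varphi_i=1$. Let $\tau_w$ be the product of the corresponding $\tau_i$. Then $\phi(\pi)=w\Lambda$. The stabiliser of $\Lambda$ is finite, so $w$ lies in a finite set independent of $\pi$.

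Let $\pi'\otimes\pi''$ be the image of $\pi$ under \eqref{split}. When $f_i$ acts on the second factor of a tensor product, the values of $\varphi_i$ on the product and on that factor agree. So the last direction of the second factor changes only at marked steps. It follows that $\phi(\pi'')=\tau_{w'}\eta$ for some $w'\le w$, with $\eta$ as in \ref{P40}.

Thus $\phi(\pi'')$ lies in a finite set. Choose $\xi''\in\wh W\zeta$ which lies below no member of that set. Then $\wt\pi''$ is a weight of $V(\zeta)/V^{\xi''}$, and Lemma~\ref{T20} applies.
\end{proof}

\subl{T40}
We now return to $\bu^-$. Let $\rho$ be the covering radius of the lattice $P_0\subset\lie e$.

\begin{prop}
Fix $k\ge1$. If $M\in\Cb$ has radius $\le R$ for some $R<-2\rho$, then $M$ has order $\le k-1$.
\end{prop}
\begin{proof}
We may assume that $M$ is finitely generated. After a shift, $M\prec-\epsilon|x|$ for some $\epsilon>0$. Filter $M$ by degree. In the associated graded module, assign the weight $\xi(x,d)\in\wh P$ to the component with classical weight $x$ and degree $d$.

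Choose a valuation ring of $\bk$ which dominates $\mathbf C[q]_{(q-1)}$. The monomials applied to the generators span a lattice over that ring, which is free of finite rank in each weight. Its reduction is a finitely generated $\lie n^-$-module $D$ with the same character. It suffices to prove that $|x|\le\sqrt{2(k-1)d}+O(1)$ for the weights $\xi(x,d)$ of $D$.

Since $M\prec-\epsilon|x|$, only finitely many weights of $D$ have norm above any given number. Let $y\in D$ be a non-zero vector whose weight $\xi$ has maximal norm. The weight $\xi-(n_\beta+1)\beta$ has larger norm than $\xi$, so $y$ satisfies the relations of Lemma~\ref{T10}. Among the infinitely many extremal weights of $V^\xi$, some $\xi'$ is not a weight of $D$. Therefore $U(\lie n^-)y$ is a quotient of $V^\xi/V^{\xi'}$. By Lemma~\ref{T30}, its weights satisfy the required bound.

Pass to $D/U(\lie n^-)y$ and repeat. Consider the weight spaces of norm at least the smallest norm of a generator of $D$. Their total dimension is finite, and it drops at each step as long as the quotient is non-zero. So the process exhausts $D$ in finitely many steps.
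\end{proof}

\section{Splitting off a lowest weight factor}

\subl{F10}
Let $S$ be a non-zero integrable $\bu$-module of level $\kappa$. Each cyclic $\bu^-$-submodule of $S$ is a quotient of a shift of some $V(\Lambda)$. Hence there is a least integer $k=k(S)\ge0$ such that $S$ has a non-zero $\bu^-$-submodule of order $\le k$. Throughout this section, radii refer to that value of $k$.

Let $R_0$ be the infimum of the numbers $R$ such that $S$ has a non-zero $\bu^-$-submodule of radius $\le R$. By Proposition~\ref{T40} and the minimality of $k$, the number $R_0$ is finite.

Call a module in $\Cb$ {\em negligible} if it has an exhaustive ascending filtration, possibly transfinite, each factor of which has radius $\le R$ for some $R<R_0$. This class is closed under subquotients, shifts, extensions and sums. The module $S$ has no non-zero negligible $\bu^-$-submodule.

\begin{lem}
There exist a number $R_1$, a dominant weight $\Lambda$ and a non-zero $\bu^-$-submodule $M\subset S$ such that
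\begin{enumerate}
\item $M(\Lambda)\in\Cc(k,R_1)$;
\item $A[i,-1]$ and $A/A[i,0]$ are negligible for all $A\in\Cc(k,R_1)$ and all $i\in\wh I$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases below, once $M$ is chosen, we let $c_i$ be the least integer with $M[i,c_i]\ne0$ and set $\Lambda=\sum_ic_i\Lambda_i$. By Lemma~\ref{S10}(iii), $c_i\ge0$.

$1^\circ$. Suppose that $k\ge1$. Using Lemma~\ref{G30}, choose the following constants in turn. Let $\epsilon_1$ be the minimum of $\epsilon(\sigma)$ over the seminorms $\sigma=|(\,\cdot\,,\bar\alpha_i)|$. Choose $b>0$ so that every real weight $\nu$ with $|\av(\nu)|<b$ for all $i$ satisfies $|\lev\nu|<1$ and $|\bar\nu|<\epsilon_1/4$. Let $\epsilon_2$ be the minimum of $\epsilon_1/2$ and of the $\epsilon(\sigma)$ for $\sigma=b|(\,\cdot\,,\bar\alpha_i)|$.

Take $M\ne0$ with $M\prec g=R|x|+2(\chi,x)$ and $R<R_0+\epsilon_2$. Put
$$
\nu=\Lambda+\chi+(\kappa-k)\Lambda_0,\qquad t_i=\av(\nu).
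$$
Both parts of Lemma~\ref{G20} apply to $M[i,c_i]$, whence
$$
M[i,c_i]\prec\min(g,g^*)=g-|t_i|\,|(x,\bar\alpha_i)|-t_i(x,\bar\alpha_i).
$$
If $|t_i|\ge b$, then Lemma~\ref{G30} makes $M[i,c_i]$ negligible, which is impossible. So $|t_i|<b$ for all $i$.

The level of $\nu$ is an integer, hence it is zero. Thus $M(\Lambda)$ has level $k$. Moreover, $M(\Lambda)\prec R|x|+2(\bar\nu,x)$. This gives (i) with $R_1=R+\epsilon_1/2<R_0+\epsilon_1$.

Let $A\in\Cc(k,R_1)$. By Lemma~\ref{G20} with $c=t=\pm1$, the modules $A/A[i,0]$ and $A[i,-1]$ are bounded by
$$
R_1|x|-|(x,\bar\alpha_i)|\mp(x,\bar\alpha_i)
$$
respectively. Now (ii) follows from Lemma~\ref{G30}.

$2^\circ$. Suppose that $k=0$. Up to translation, only finitely many subsets of $P_0$ have circumradius below a given bound. So the infimum $R_0$ is attained by some $M\ne0$. Let $z$ be the centre of the corresponding ball. That ball is the circumscribed ball for every non-zero submodule of $M$.

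The set of weights of $M[i,c_i]$ is stable under $\mu\mapsto\mu-(\av(\mu)+c_i)\alpha_i$. This map acts on classical parts as an isometry, so it fixes $z$. Thus $\av(z+\kappa\Lambda_0+\Lambda)=0$ for all $i$, which gives (i) with $R_1=R_0$.

Let $A\in\Cc(0,R_0)$. If $\mu$ is a weight of $A/A[i,0]$ with $\av(\mu)\ge0$, then $\mu-(\av(\mu)+1)\alpha_i$ is also a weight, and its classical part is longer. Hence the classical weights of $A/A[i,0]$ of length $R_0$ lie in an open half-space. There are finitely many classical weights in all, so they fit into a smaller ball. The same argument applies to $A[i,-1]$, using $\mu+(1-\av(\mu))\alpha_i$ when $\av(\mu)\le0$.
\end{proof}

\subl{F20}
Recall that a submodule is {\em essential} if it meets every non-zero submodule.

\begin{prop}
Let $S$ and $k=k(S)$ be as above. There exist a dominant weight $\Lambda$, a non-zero integrable $\bu$-module $N$ and an essential $\bu^-$-submodule $M'\subset N$ with the following properties.
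\begin{enumerate}
\item $N$ has level $k$ and order $\le k$, and it is bounded if $k=0$.
\item The submodule $\bu(M'\otimes v)$ of $N\otimes V(-\Lambda)$ is isomorphic to a submodule of $S$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $M$, $\Lambda$ and $\Cc=\Cc(k,R_1)$ from Lemma~\ref{F10}, and set $M'=M(\Lambda)$.

$1^\circ$. Let $Q$ be the injective hull of $M'$ among graded $\bu^-$-modules. Let $N_0$ be the sum of all submodules of $Q$ which belong to $\Cc$. Then $N_0\in\Cc$, and $M'$ is essential in $N_0$. In particular, $N_0$ has no non-zero negligible submodule, so $N_0[i,-1]=0$ by Lemma~\ref{F10}(ii).

By Lemmas~\ref{S30} and~\ref{G40}, $N_0$ embeds in $\Cd_iN_0\in\Cc$. The inclusion $N_0\to Q$ extends to $\Cd_iN_0$, and the image of the extension is $N_0$ by maximality. Thus $N_0$ is a quotient of $\Cd_iN_0$, whence $N_0[i,0]=N_0$. By Lemma~\ref{S20}, $N_0$ is an integrable $\bu$-module. Set $N=\bu^+M'\subset N_0$. Then (i) holds.

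$2^\circ$. Filter $N$ by the $\bu^-$-submodules $N_{\le j}$ obtained by applying to $M'$ monomials of length at most $j$ in the $E_i$. For $j\ge1$, a monomial $E_{i_1}\cdots E_{i_j}$ induces a $\bu^-$-linear map from a shift of $M'$ to $N_{\le j}/N_{\le j-1}$. That map kills $M'[i_j,0]$, which is $E_{i_j}$-stable. Hence $N/M'$ is negligible by Lemma~\ref{F10}(ii), and so is $N/M'[i,0]$ for each $i$. The same filtration shows that a $\bu$-module generated by a negligible $\bu^-$-submodule is negligible.

$3^\circ$. Retain the notations of \ref{P30}. By Lemma~\ref{P30}(i), the submodule $Y=\bu(M'\otimes v)$ of $N\otimes\mathsf M$ is induced from $M'\otimes v\cong M$. So the inclusion $M\subset S$ extends to a homomorphism $f:Y\to S$. Set
$$
J=\sum_i\bu^+(N\otimes v_i),\qquad J_0=\sum_i\bu^+(M'[i,0]\otimes v_i).
$$
Since $M'[i,0]$ is a $\bu_i$-module, we have
$$
M'[i,0]\otimes\bu_iv=\bu_i(M'[i,0]\otimes v)\subset Y.
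$$
Hence $J_0\subset Y$, and $f(J_0)=0$ by Lemma~\ref{P30}(ii). By step $2^\circ$, the module $J/J_0$ is negligible. Thus $f(Y\cap J)$ is a negligible submodule of $S$, and it vanishes. Consequently $f$ descends to the submodule $\bu(M'\otimes v)$ of $N\otimes V(-\Lambda)$.

$4^\circ$. If $A\subset N$ is a non-zero $\bu^-$-submodule, then $A$ is not negligible, so $A[i,0]\ne0$ by Lemma~\ref{F10}(ii). Therefore Lemma~\ref{S40} applies. A non-zero kernel of the descended map would meet $N\otimes v$, and hence would meet $M'\otimes v$. But $f$ is injective on $M'\otimes v$.
\end{proof}

\section{The classification}

By the Chevalley involution, it suffices to treat simple modules of non-positive level.

\subl{C10}
We first show that a highest weight factor and a lowest weight factor cannot occur together.

\begin{prop}
A simple integrable module $S$ of level $\kappa\le0$ embeds in $L\otimes V(-\Lambda)$ for some dominant weight $\Lambda$ and some simple bounded integrable module $L$.
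\end{prop}
\begin{proof}
Let $k=k(S)$. By Proposition~\ref{F20} we may identify $S$ with
$$
\bu(M'\otimes v)\subset N\otimes V(-\Lambda).
$$
Here $\Lambda$ has level $k'=k-\kappa\ge k$. We claim that $k=0$. Suppose on the contrary that $k\ge1$.

Apply Proposition~\ref{F20} to the $\omega$-twist of $N$, and twist back. We obtain a non-zero submodule $N_1\subset N$ and an embedding $N_1\to V(\Lambda^+)\otimes N'$ whose image contains a vector $v_{\Lambda^+}\otimes y\ne0$. The module $N'$ has some level $-k^+\le0$, and it is bounded if $k^+=0$.

Comparing levels gives $\lev\Lambda^+=k+k^+$. On the other hand, $N$ has order $\le k$, so $\lev\Lambda^+\le k$ by Lemma~\ref{G10}(iii). Thus $\lev\Lambda^+=k$ and $N'$ is bounded.

Since $M'$ is essential, $N_1\cap M'\ne0$. As $S$ is simple, it is generated by $(N_1\cap M')\otimes v$. Hence $S\subset N_1\otimes V(-\Lambda)$. By Lemma~\ref{P30}(iii), by \eqref{split} and by the $\omega$-twist of \eqref{split}, the module $S$ embeds in
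$$
V((k-1)\Lambda_0)\otimes\big(V(\zeta)\otimes V(-\zeta')\big)\otimes V(-(k'-1)\Lambda_0)\otimes N'^{\,\flat},
$$
where $\zeta$ and $\zeta'$ have level one. By Lemma~\ref{P50} and the simplicity of $S$, this remains an embedding when the factor in brackets is replaced by a suitable bounded quotient. Then $S$ has order $\le k-1$ by Lemma~\ref{G10}. That contradicts the definition of $k$.

So $k=0$ and $N$ is bounded. Take a non-zero weight vector $y\in M'$. Then $S=\bu(y\otimes v)\subset\bu y\otimes V(-\Lambda)$. If $L$ is a simple quotient of $\bu y$, the resulting map $S\to L\otimes V(-\Lambda)$ is non-zero.
\end{proof}

\subl{C20}
For a $\wh\bu_q$-module $L$, let $L_{\le n}$ be the sum of the weight spaces with $\partial(\mu)\le n$.

\begin{lem}
Let $L$ be a simple bounded integrable module.
\begin{enumerate}
\item If $\bu=\bu'_q$, then $L$ is finite dimensional and is simple over $\bu^-$.
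\item Let $\bu=\wh\bu_q$ and $\dim L>1$. Then $L$ is a loop module. It has a $\bu'_q$-automorphism $z$ which lowers weights by a positive multiple of $\delta$. Every non-zero $\bu^-$-submodule of $L$ contains some $L_{\le n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A\subset L$ be a non-zero $\bu^-$-submodule. By $\lie{sl}_2$-theory, passing from $A$ to the $\bu^-$-submodule $\bu_iA$ does not increase the maximal length of a classical weight. Since $L=\bu^+A$, there is a vector $y\in A$ whose weight $\lambda$ maximises $|\bar\lambda|$ over all of $L$. Such a vector is extremal. If $\bar\lambda=0$, then $\dim L=1$. So we assume that $\bar\lambda\ne0$.

Some $i$ satisfies $\av(\lambda)>0$, and then $F_i^{\av(\lambda)}y$ is another vector of the same kind. If we iterate this step, a classical weight must repeat. So we may assume that $\bu^-y$ contains a non-zero vector $y'=uy$, where $u$ is a non-empty monomial with $\overline{\wt u}=0$.

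Let $p:V(\lambda)\to L$ send $u_\lambda$ to $y$, lifting $\lambda$ to $\wh P$ if necessary. With $\mathsf A$ as in \ref{P50}, set $\lie a=\{a\in\mathsf A:p(au_\lambda)=0\}$. Each $au_\lambda$ lies in $\bu'_qu_\lambda$, and $\mathsf A$ commutes with $\bu'_q$. Hence $\lie a$ is an ideal. The submodule $\mathsf A\ker p$ meets $\mathsf Au_\lambda$ in $\lie au_\lambda$, so it is proper and equals $\ker p$. Thus $L$ is a finitely generated $\mathsf A/\lie a$-module.

By the simplicity of $L$, the ring $\mathsf A/\lie a$ is a field in case (i). In case (ii), each of its non-zero homogeneous elements is invertible. In case (i) the Nullstellensatz shows that $\dim L<\infty$, and we set $z=1$. In case (ii), write $y'=zy$ with $z\in\mathsf A/\lie a$ homogeneous. Then $z$ is an automorphism as required, and $L$ is finitely generated over $\bk[z^{\pm1}]$. So $L$ embeds in the loop space of the finite dimensional module $L/(z-1)L$.

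In both cases $z\bu^-y\subset\bu^-y$. The union $\bigcup_jz^{-j}\bu^-y$ contains a minimal non-zero $\bu^-$-submodule $A'$ stable under $z^{\pm1}$. The submodules $A'[i,c]$ are also stable under $z^{\pm1}$. Hence there are $c_i\ge0$ with $A'[i,c_i-1]=0$ and $A'[i,c_i]=A'$.

By Lemma~\ref{S20}, $A'(\sum c_i\Lambda_i)$ is a bounded integrable module, so it has level zero. Therefore all the $c_i$ vanish. Then $A'$ is $\bu$-stable by Lemma~\ref{S10}(iii), and $A'=L$.

Thus $L=\bigcup_jz^{-j}\bu^-y$. In case (i) this says that $A=L$. In case (ii), $L$ is the sum of the $z^jY$ for a finite dimensional graded subspace $Y$. We have $z^jY\subset A$ for all large $j$, so $A$ contains some $L_{\le n}$.
\end{proof}

In particular, every simple bounded integrable module satisfies the hypothesis of Lemma~\ref{S40}.

\subl{C30}
We can now prove the first of our main results. In the untwisted case its simplicity assertion is due to Chari and Greenstein \cite{CG2}.

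\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $L$ be finite dimensional and simple. By Lemmas~\ref{S40} and~\ref{C20}(i), every non-zero $\bu^-$-submodule of $L\otimes V(-\Lambda)$ contains $L\otimes v$. That subspace generates the whole module, which is therefore simple. By Proposition~\ref{C10} and Lemma~\ref{C20}(i), every simple integrable module of non-positive level is of this form.

The $\bu^-$-socle of $L\otimes V(-\Lambda)$ is $L\otimes v\cong L(-\Lambda)$. All its $F_i$-strings have defect $\av(\Lambda)$, so the socle determines $\Lambda$. It then determines $L$ as a $\bu^-$-module, and hence as a $\bu'_q$-module by Lemma~\ref{S20}. For $\Lambda\ne0$, the two families are distinguished by the sign of the level.
\end{proof}

\subl{C40}
In the graded case we use a chain of submodules of the kind considered in \cite{CP2,CG2}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{C10}, we have to find the simple submodules of $T=L\otimes V(-\Lambda)$, where $L$ is simple and bounded. If $\dim L=1$, we obtain the modules in (i). Let $L$ be a loop module, and set
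$$
T_n=\bu^+(L_{\le n}\otimes v).
$$
These submodules form an increasing chain with union $T$. By Lemmas~\ref{S40} and~\ref{C20}(ii), every non-zero submodule of $T$ contains some $T_n$. The automorphism $z\otimes1$ maps $T_n$ onto $T_{n-m}$ for a fixed $m>0$.

If $T$ has a simple submodule, then the chain is constant for $n\ll0$. Applying powers of $z\otimes1$, we see that it is constant everywhere. Thus $T$ has a simple submodule if and only if $T_n=T$ for all $n$, and in that case $T$ is itself simple.

It remains to identify this condition. Put $H=T/\sum_iE_iT$. Modulo the image of $E_i$, one has $y\otimes E_ib\equiv-E_iy\otimes K_i^{-1}b$. So Lemma~\ref{P30}(i) shows that $y\mapsto y\otimes v$ induces an isomorphism
$$
L\Big/\sum_iE_i^{\av(\Lambda)+1}L\;\cong\;H.
$$
If $T_n=T$ for all $n$, then $H$ is spanned by the image of $L_{\le n}$ for every $n$. Hence $H=0$.

Conversely, suppose that $T/T_n\ne0$. This module is generated over $\bu^+$ by the image of $(L/L_{\le n})\otimes v$, so $\partial$ is bounded below on its weights. Its component of lowest degree is a non-zero sum of finite dimensional $U_q(\lie g)$-modules. A lowest weight vector of one of them does not lie in $\sum_iE_i(T/T_n)$. Hence $H\ne0$.

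This proves (iii), and (ii) follows by applying $\omega$.
\end{proof}

\end{document}
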